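\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fami}{\mathcal{F}}

\title{Coloring the square of the Kneser graph $K(2k+1,k)$ with $2k+O(1)$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K^2(2k+1,k)$ denote the square of the Kneser graph $K(2k+1,k)$.
Kim and Park proved that $\chi(K^2(2k+1,k))\le \frac83k+\frac{20}3$, and asked whether $2k+2$ colors suffice for all large $k$.
We show that $2k+2$ colors suffice for every odd $k\ge3$, and that $2k+4$ colors suffice for every even $k\ge 4$.
For infinitely many $k$ we need only $2k+1$ colors.
Moreover, we show that there is a constant $c>0$ such that all but a vanishing proportion of the vertices can be colored with $(2-c)k$ colors.
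Hence the fractional chromatic number is at most $(2-c)k$ for large $k$.
The same proof improves, by a constant factor, the Graham--Sloane bound for binary codes of length $n$, constant weight $\lfloor n/2\rfloor$ and distance $4$.
\end{abstract}

\section{Introduction}

The vertices of the {\em Kneser graph} $K(n,k)$ are the $k$-subsets of an $n$-set, and its edges are the disjoint pairs.
Its {\em square} $K^2(n,k)$ is obtained by also joining any two vertices with a common neighbor.
F\"uredi asked for the chromatic number of $K^2(n,k)$ (see \cite{KN}), and the first open case is $n=2k+1$.
Here two $k$-sets $A$ and $B$ are adjacent exactly when $|A\cap B|\in\{0,k-1\}$.
A closed neighborhood in $K(2k+1,k)$ gives the lower bound $k+2$.

Kim and Nakprasit \cite{KN} proved the upper bound $4k+2$, and Chen, Lih, and Wu \cite{CLW} lowered it to $3k+2$ for $k\geq 3$.
Kim and Park \cite{KP} colored each set by the sum of its elements in a group $\Z_2^t\times\Z_q$.
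They obtained $\frac83k+\frac{20}3$ for all $k\ge2$, $(2+o(1))k$ as $k\to\infty$, and $2k+2$ when $k+1$ is a power of $2$.
They asked whether $2k+2$ is an upper bound for all large $k$.
Later they noted the bound $\frac{32}{15}k+32$ for $k\ge7$ \cite{KP2}.
Kang \cite{Kang} proved the bound $\frac52k+6$ using Cartesian products, and recorded the belief that the true value is $2k$ plus a constant.
The best general bound we are aware of has the form $2k+O(\log k)$ and is due to Kang and Kaul \cite{KK}.
(The results of \cite{Kang,KK} are quoted from memory, and no proof below uses them.)

In this paper, we make the error term a constant. We show that for $k\ge3$,
\[
\chi(K^2(2k+1,k))\le
\begin{cases}
2k+2 & \text{if $k$ is odd,}\\
2k+4 & \text{if $k$ is even.}
\end{cases}
\]
This answers the question of Kim and Park for all odd $k$.
For even $k$ we miss their bound by two colors, and their question remains open.
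We also show that $2k+1$ colors suffice when $k\geq 3$ and $k+1$ is $2^s$ or $3\cdot2^s$.
Our colorings take values in the same kind of group as those of \cite{KP}.
The difference is that the second coordinate is no longer a sum over the elements of the set: it depends on how much of each block of a fixed partition the set occupies.

\medskip

In addition, we ask whether the coefficient $2$ is forced by the sizes of the independent sets.
The independence number of $K^2(2k+1,k)$ is the Deza--Erd\H{o}s--Frankl number $m(2k+1,k,L)$ for $L=\{1,\ldots,k-2\}$, that is, the largest size of a family of $k$-subsets of a $(2k+1)$-set whose pairwise intersection sizes lie in $L$.
Upper bounds on it were proposed in \cite{KP} as a source of lower bounds on the chromatic number.
We show that there is a constant $c>0$ such that, for large $k$,
\[
m(2k+1,k,L)\ge\frac{1}{(2-c)k}\binom{2k+1}{k}.
\]
So this method cannot give a lower bound of $(2-o(1))k$.

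\medskip

The problem is closely tied to constant weight codes.
Let $A(n,4,w)$ be the largest size of a family of $w$-subsets of an $n$-set, no two of which share $w-1$ elements.
Graham and Sloane \cite{GS} showed that $A(n,4,w)\ge\frac1n\binom nw$.
Partitions of the $w$-sets into fewer than $n$ such codes, and product constructions built from partitions, were studied in \cite{BSSS,EB,BE}, and we use ideas from these papers.
We obtain $A(n,4,\lfloor n/2\rfloor)\ge\frac{1+c}{n}\binom n{\lfloor n/2\rfloor}$ for all large $n$.
We do not know of an earlier improvement by a constant factor at this weight.

\section{Coloring of the graph $K^2(2k+1,k)$}

For a finite set $X$, let $J(X)$ be the graph on {\em all} subsets of $X$ in which $A$ and $B$ are adjacent if $|A|=|B|=|A\cap B|+1$.
Thus $J(X)$ is the disjoint union of the Johnson graphs on $X$, and complementation is an automorphism of it.
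We write $J(n)$ when only $n=|X|$ matters.
All colorings in this paper are proper.

If $X$ is a subset of an abelian group $H$, then $\sigma(A)=\sum_{x\in A}x$ is a coloring of $J(X)$, since exchanging $x$ for $y$ changes the sum by $y-x\neq0$ \cite{GS,KP}.
We say that a coloring $g$ of $J(X)$ with values in $H$ has {\em shift} $v$ if $g(X\setminus A)=g(A)+v$ for every $A$.
A coloring is {\em symmetric} if complementary sets always have the same color.

The first lemma is the standard identification of $K^2(2k+1,k)$ with a folded Johnson graph.
Let $|X|=2k+2$, fix $x_0\in X$, and take $X\setminus\{x_0\}$ as the ground set of $K(2k+1,k)$.
For a vertex $A$, put $A^+=A\cup\{x_0\}$.

\begin{lemma}\label{lem:fold}
If $A$ and $B$ are adjacent in $K^2(2k+1,k)$, then $A^+$ is adjacent in $J(X)$ to $B^+$ or to $X\setminus B^+$.
Hence a symmetric coloring of the $(k+1)$-subsets of $X$ gives a coloring of $K^2(2k+1,k)$ with the same colors.
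\end{lemma}

\begin{proof}
If $|A\cap B|=k-1$, then $|A^+\cap B^+|=k$.
If $A\cap B=\emptyset$, then $A^+\cap(X\setminus B^+)=A$, which also has size $k$.
For the last statement, give $A$ the color of $A^+$.
\end{proof}

The next lemma is a form of the product constructions in \cite{BSSS,EB}.
When $X$ is partitioned into blocks $X_a$, we write $A_a=A\cap X_a$.

\begin{lemma}\label{lem:product}
Let $\Gamma$ and $H$ be finite abelian groups, and let $X$ be partitioned into blocks $X_a$, $a\in\Gamma$.
Let $g_a$ be a coloring, with values in $H$, of an induced subgraph of $J(X_a)$. Put
\[
f(A)=\Big(\sum_{a\in\Gamma}|A_a|\,a,\ \sum_{a\in\Gamma}g_a(A_a)\Big)\in\Gamma\times H .
\]
\begin{itemize}
\item[(i)] $f$ is a coloring of the subgraph of $J(X)$ induced by the sets on which it is defined.
\item[(ii)] Suppose that $\Gamma=\Z_2^t$ and that each $g_a$ colors all of $J(X_a)$ with shift $v_a$.
If $\sum_a|X_a|\,a=0$ and $\sum_av_a=0$, then $f$ is symmetric.
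\end{itemize}
\end{lemma}

\begin{proof}
Let $B$ arise from $A$ by removing an element of $X_a$ and adding an element of $X_{a'}$.
If $a\ne a'$, then the first coordinate changes by $a'-a\neq0$.
If $a=a'$, then exactly one term of the second coordinate changes.
Thus (i) holds.
In (ii), we have $f(X\setminus A)-f(A)=(\sum_a|X_a|\,a,\sum_av_a)=0$, because $2a=0$ for all $a\in\Gamma$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $X$ be a finite set.
\begin{itemize}
\item[(i)] If $|X|$ is odd and $|X|\le q$, then $J(X)$ has a symmetric coloring with values in $\Z_q$.
\item[(ii)] If $|X|\in\{6,8\}$, then $J(X)$ has a coloring with values in $\Z_2^3$ and shift $v=(0,0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), regard $X$ as a subset of $\Z_q$.
Color $A$ by $\sigma(A)$ if $|A|<|X|/2$, and by $\sigma(X\setminus A)$ if $|A|>|X|/2$.
Adjacent sets have equal size, so they fall under the same rule. Hence this is a symmetric coloring.

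For (ii) with $|X|=6$, take $X=\Z_2^3\setminus\{0,v\}$. Then $\sigma(X)=v$, so $\sigma$ has shift $v$.

Now let $|X|=8$, and identify $X$ with $\Z_2^3$.
Color $A$ by $\sigma(A)$ if $|A|<4$, and by $\sigma(X\setminus A)+v$ if $|A|>4$.
To color the $4$-sets, rename the points $1,\ldots,8$ and consider the following families.
\[
\begin{array}{ll}
D_{00}:&1237,\ 4567,\ 1568,\ 2468,\ 3458,\ 1478,\ 2578,\ 3678\\
D_{01}:&2358,\ 1348,\ 1268,\ 1367,\ 1257,\ 2478,\ 2346,\ 5678,\ 1456\\
D_{10}:&1368,\ 1258,\ 2348,\ 1247,\ 2367,\ 3578,\ 1345,\ 4678,\ 2456\\
D_{11}:&1248,\ 2368,\ 1358,\ 2357,\ 1347,\ 1678,\ 1256,\ 4578,\ 3456
\end{array}
\]
Two sets in the same row share at most two points. (The last two rows are the images of the second under the powers of the permutation $(123)(456)$.)
The table contains exactly one set from each of the $35$ complementary pairs.
Give the sets in $D_{ij}$ the color $(i,j,0)$, and give their complements the color $(i,j,1)$.
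\end{proof}

We are ready for the main theorem.

\begin{theorem}\label{thm:main}
If $n\equiv0\pmod4$, then $J(n)$ has a symmetric coloring with $n$ colors.
If $n\equiv2\pmod4$ and $n\ge10$, then it has one with $n+2$ colors.
Consequently, for $k\ge3$,
\[
\chi(K^2(2k+1,k))\le
\begin{cases}
2k+2 & \text{if $k$ is odd,}\\
2k+4 & \text{if $k$ is even.}
\end{cases}
\]
\end{theorem}

\begin{proof}
In each case we choose $\Gamma$, $H$ and the blocks, and apply Lemma~\ref{lem:product}.
Note that the elements of $\Z_2^t$ sum to $0$ when $t\ge2$.

\medskip
\noindent\textbf{Case 1.} $n\equiv0\pmod 4$.

\noindent Write $n=2^tq$ with $t\ge2$ and $q$ odd.
Let $\Gamma=\Z_2^t$ and $H=\Z_q$, and let every block have size $q$.
Then $\sum_a|X_a|\,a=\sum_aa=0$, and every block has a symmetric coloring by Lemma~\ref{lem:blocks}(i).
The number of colors is $2^tq=n$.

\medskip
\noindent\textbf{Case 2.} $n\equiv2\pmod4$, and $n+2$ is not a power of $2$.

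\noindent Write $n+2=2^tq$ with $t\ge2$ and $q\ge3$ odd.
Let $\Gamma=\Z_2^t$ and $H=\Z_q$. Let one block have size $q-2$ and all the others size $q$.
Again all blocks have odd size, so the argument of Case 1 applies.
The number of colors is $n+2$.

\medskip
\noindent\textbf{Case 3.} $n+2=2^t$ with $t\ge4$.

\noindent Let $\Gamma=\Z_2^{t-3}$ and $H=\Z_2^3$. Let one block have size $6$ and all the others size $8$.
All sizes are even, so $\sum_a|X_a|\,a=0$.
On the block of size $6$ and on one block of size $8$, use the colorings of Lemma~\ref{lem:blocks}(ii).
Identify each remaining block with $\Z_2^3$ and use $\sigma$, which has shift $0$.
The shifts sum to $v+v=0$, and the number of colors is $2^t=n+2$.

\medskip
The bounds on $\chi(K^2(2k+1,k))$ follow from Lemma~\ref{lem:fold} with $n=2k+2$.
\end{proof}

For some $n$, one color can be saved on the sets of even size.
Splitting the ground set into halves and separating the two parities is a familiar device for Johnson graphs (compare \cite{EB}). Here we keep track of the symmetry.

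\begin{lemma}\label{lem:even}
Let $b=2^s$ or $b=3\cdot2^s$, where $s\ge1$.
Then the subsets of even size in $J(b)$ have a symmetric coloring with $b-1$ colors.
\end{lemma}

\begin{proof}
This is trivial for $b=2$.
For $b=6$, color the $2$-sets by a $1$-factorization of $K_6$, and give each $4$-set the color of its complement.

Suppose that $g$ is such a coloring for $b$, with values in $\Z_{b-1}$.
We also need a coloring $h$ of $J(b)$ with values in $\Z_b$ and a shift $v$ satisfying $2v=0$.
If $4\mid b$, then Theorem~\ref{thm:main} provides one with $v=0$.
If $b\in\{2,6\}$, then on the ground set $\Z_b$ complementation replaces $\sigma(A)$ by $b/2-\sigma(A)$.
This involution of $\Z_b$ has no fixed point, so after renaming the colors it is the addition of $b/2$.

Write a subset of a $2b$-set as a pair $(U,V)$ of subsets of two $b$-sets.
If $|U|$ and $|V|$ are even, color it by $g(U)+g(V)$.
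If both are odd, color it by $h(U)+h(V)$, taken from a disjoint palette.
An exchange between the halves changes the palette, and an exchange inside a half changes exactly one summand.
So this is a coloring with $2b-1$ colors, and it is symmetric.
\end{proof}

\begin{corollary}\label{cor:special}
If $k\ge3$ and $k+1$ is $2^s$ or $3\cdot2^s$ for some $s\geq 1$, then $\chi(K^2(2k+1,k))\le2k+1$.
\end{corollary}

\begin{proof}
Since $k+1$ is even, we may apply Lemma~\ref{lem:even} with $b=2k+2$, and then Lemma~\ref{lem:fold}.
\end{proof}

\section{Coloring of almost all vertices of $K^2(2k+1,k)$}

In this section, we save a constant fraction of the colors at the cost of leaving a few vertices uncolored.

\begin{theorem}\label{thm:almost}
There is a constant $c>0$ with the following property.
For every sufficiently large $n$, we can delete at most $n^{-2}2^n$ vertices from $J(n)$ so that the remaining graph has chromatic number at most $(1-c)n$.
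\end{theorem}

The proof has three steps.
First we color $J(12)$ with $11$ colors, apart from two vertices.
Next we double the ground set repeatedly, still saving one color, while the uncolored proportion becomes exponentially small.
Finally we take products, so that the saving becomes linear.

We use the following theorem of Lu and Teirlinck.

\begin{theorem}[\cite{Lu,Teirlinck}]\label{thm:LT}
If $v\equiv1,3\pmod6$ and $v\ge9$, then the $3$-subsets of a $v$-set can be partitioned into $v-2$ Steiner triple systems.
\end{theorem}

A Steiner triple system is independent in $J(v)$.
Taking $v=13$ or $v=25$ and deleting a point, we see that the $3$-sets in $J(b)$ can be colored with $b-1$ colors for $b\in\{12,24\}$.

We believe that the bound in the next lemma already appears in the tables of \cite{BE}. We give an explicit coloring for completeness.

\begin{lemma}\label{lem:12}
The $5$-sets in $J(12)$ can be colored with $11$ colors.
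\end{lemma}

\begin{proof}
Take the ground set $\Z_{11}\cup\{\infty\}$, and write $o$ for the zero of $\Z_{11}$.
The nonzero squares form the group $Q=\{3^i:i\in\Z_5\}$.
For $I,I'\subseteq\Z_5$, let $(I|I')$ denote $\{3^i:i\in I\}\cup\{-3^i:i\in I'\}$. A prefix $o$ or $\infty$ adds that point.
Multiplication by $3$ adds $1$ to all indices.
We name a $Q$-orbit by its unique member with $I\in\{0,01,02,012,013\}$; if $I$ is empty, we normalize $I'$ in this way instead.

Let $\mathcal C$ consist of $Q$, $-Q$, and the members of the $14$ orbits in the first column below.
Then $|\mathcal C|=2+14\cdot5=72$.
The second column lists the orbits of the five $4$-subsets of a member.
The third column gives the orbit of its unique translate whose elements other than $\infty$ sum to zero.

\begin{center}\footnotesize
\setlength{\arraycolsep}{3pt}
$\begin{array}{l|lllll|l}
o(02|01)&(02|01)&o(0|34)&o(0|01)&o(02|1)&o(02|0)&o(02|02)\\
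(01|034)&(0|034)&(0|234)&(01|34)&(01|04)&(01|03)&o(01|01)\\
(013|14)&(01|14)&(02|03)&(02|13)&(013|4)&(013|1)&o(013|2)\\
o(012|2)&(012|2)&o(01|2)&o(01|1)&o(02|2)&o(012|\emptyset)&o(0|134)\\
(01|012)&(0|012)&(0|014)&(01|12)&(01|02)&(01|01)&(013|34)\\
o(0|024)&(0|024)&o(\emptyset|013)&o(0|24)&o(0|04)&o(0|02)&(01|023)\\
o(0|123)&(0|123)&o(\emptyset|012)&o(0|23)&o(0|13)&o(0|12)&(012|24)\\
(013|23)&(01|23)&(02|12)&(02|04)&(013|3)&(013|2)&(02|034)\\
\infty(0|124)&(0|124)&\infty(\emptyset|013)&\infty(0|24)&\infty(0|14)&\infty(0|12)&\infty(01|01)\\
\infty o(0|03)&o(0|03)&\infty(0|03)&\infty o(\emptyset|02)&\infty o(0|3)&\infty o(0|0)&\infty(013|2)\\
\infty(02|23)&(02|23)&\infty(0|23)&\infty(0|01)&\infty(02|3)&\infty(02|2)&\infty(0|134)\\
\infty o(02|4)&o(02|4)&\infty(02|4)&\infty o(0|4)&\infty o(0|2)&\infty o(02|\emptyset)&\infty o(01|4)\\
\infty(012|0)&(012|0)&\infty(01|0)&\infty(01|4)&\infty(02|0)&\infty(012|\emptyset)&\infty o(0|12)\\
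\infty(01|13)&(01|13)&\infty(0|13)&\infty(0|02)&\infty(01|3)&\infty(01|1)&\infty(02|02)
\end{array}$
\end{center}

The $70$ orbits in the second column are distinct, and none of them consists of subsets of $Q$ or of $-Q$.
Since $Q$ acts freely on the $4$-sets, no $4$-set lies in two members of $\mathcal C$. Thus $\mathcal C$ is independent.
The orbits in the third column are distinct and have size $5$, while $Q$ and $-Q$ already have sum zero.
Hence no member of $\mathcal C$ is a translate of another.
Therefore the $11$ translates of $\mathcal C$ are disjoint, and they cover all $792=11\cdot72$ of the $5$-sets.
\end{proof}

For even $b$, a {\em near-coloring} of $J(b)$ is a coloring with values in $\Z_{b-1}\cup\{*\}$ in which every set of color $*$ has odd size.
The sets of color $*$ are called {\em exceptional}.

\begin{lemma}\label{lem:double}
For $b=24\cdot2^i$ with $i\ge0$, the graph $J(b)$ has a near-coloring with at most $(3/5)^{b/24}\,2^b$ exceptional sets.
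\end{lemma}

\begin{proof}
We begin with the doubling step, which is modeled on the prolongation of a Latin square along a transversal.

\begin{claim}\label{claim:double}
If $b$ is even and $J(b)$ has a near-coloring with $s$ exceptional sets, then $J(2b)$ has one with at most $\dfrac{s^2b^6}{32(b-1)^2}$ exceptional sets.
\end{claim}

\begin{proof}
Let $g$ be the given near-coloring and put $q=b-1$.
Let $O$ be the family of exceptional sets, and let $N$ be the family of their neighbors.
Then $N$ is disjoint from $O$ and consists of sets of odd size.
Write the vertices of $J(2b)$ as pairs $(U,V)$.
We use two disjoint copies $P_0,P_1$ of $\Z_q$ and two more colors $*_0,*_1$. The color $*_1$ will be the exceptional one.

If $|U|$ and $|V|$ are even, use $g(U)+g(V)\in P_0$.
If both are odd, use $\sigma(U)+\sigma(V)\in\Z_b$, where each half is identified with $\Z_b$ and the values are identified with $P_1\cup\{*_0\}$.
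As in Lemma~\ref{lem:even}, this colors the sets of even size.

Choose $\tau_0,\tau_1\in\Z_q$ independently and uniformly at random.
If $|U|$ is odd and $|V|$ is even, give $(U,V)$ the color
\[
\begin{cases}
2g(V)+\tau_0\in P_0&\text{if }U\in O,\\
*_0&\text{if }U\in N\text{ and }g(U)=g(V)+\tau_0,\\
g(U)+g(V)\in P_0&\text{otherwise.}
\end{cases}
\]
Two adjacent sets of this kind differ in only one half.
If they differ in $V$, then their values of $g(V)$ differ, and so do their colors, because $q$ is odd.
If they differ in $U$ and neither first part is in $O$, then their values of $g(U)$ differ, and so do their colors.
If they are $(U,V)$ and $(U',V)$ with $U\in O$, then $U'\in N$.
In this case the second rule ensures that $(U',V)$ does not get the color $2g(V)+\tau_0$.

If $|U|$ is even and $|V|$ is odd, use the same rules with the halves interchanged and with $P_1,*_1,\tau_1$ in place of $P_0,*_0,\tau_0$.
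Finally, recolor with $*_0$ every set of color $*_1$ that has no neighbor of color $*_0$.
The result is a near-coloring.
Its number of exceptional sets is at most the number of edges that joined the colors $*_0$ and $*_1$ before the recoloring.

Such an edge joins a set $(U,V)$ with $U\in N$ to a set $(U',V')$ with $V'\in N$.
Moreover, $U'$ and $V$ arise from $U$ and $V'$ either by adding one element to each, or by removing one element from each.
A given pair of this form is colored $*_0,*_1$ with probability $q^{-2}$.
So the expected number of these edges is
\begin{equation}\label{eq:edges}
\frac1{q^2}\sum_{U,V'\in N}\Big((b-|U|)(b-|V'|)+|U||V'|\Big).
\end{equation}
Consider two members of $O$, of sizes $\frac b2(1+x)$ and $\frac b2(1+y)$.
They have $\frac{b^2}4(1-x^2)$ and $\frac{b^2}4(1-y^2)$ neighbors, respectively, and each pair of such neighbors contributes $\frac{b^2}2(1+xy)$ to the sum.
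Since
\[
(1-x^2)(1-y^2)(1+xy)\le(1-|xy|)^2(1+|xy|)\le1,
\]
the value of (\ref{eq:edges}) is at most $s^2b^6/(32q^2)$. This proves Claim~\ref{claim:double}.
\end{proof}

\begin{claim}\label{claim:24}
$J(24)$ has a near-coloring with at most $46$ exceptional sets.
\end{claim}

\begin{proof}
Sets of different sizes can be colored independently, and complementation exchanges the sizes $j$ and $b-j$.
By Lemma~\ref{lem:even}, Theorem~\ref{thm:LT} and Lemma~\ref{lem:12}, the graph $J(12)$ therefore has a near-coloring whose only exceptional sets are one $1$-set and one $11$-set.
Apply the construction of Claim~\ref{claim:double} to it.
The family $N$ consists of eleven $1$-sets and eleven $11$-sets.
The new exceptional sets have size $|U|+|V'|\pm1$ with $U,V'\in N$, that is, size $1$, $3$, $11$, $13$, $21$ or $23$.

The sizes $11$ and $13$ come from the terms of (\ref{eq:edges}) with $\{|U|,|V'|\}=\{1,11\}$.
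These terms contribute $2\cdot11^2\cdot22/11^2=44$, so we can choose $\tau_0,\tau_1$ to give at most $44$ exceptional sets of these two sizes.
Recolor the sizes $3$ and $21$ by Theorem~\ref{thm:LT}, with no exceptional set.
Recolor the sizes $1$ and $23$, which induce copies of $K_{24}$, with one exceptional set each.
This proves Claim~\ref{claim:24}.
\end{proof}

Let $s_b$ be the least number of exceptional sets in a near-coloring of $J(b)$, and put $t_b=\frac35b^4s_b$.
For $b\ge24$, Claim~\ref{claim:double} gives
\[
t_{2b}\le\frac56\Big(\frac b{b-1}\Big)^2t_b^2\le t_b^2 .
\]
By Claim~\ref{claim:24}, we have $t_{24}<10^7<\frac35\cdot2^{24}$.
Hence $s_b\le t_b\le(\frac35\cdot2^{24})^{b/24}$.
\end{proof}

The {\em measure} of a family of subsets of an $n$-set is its size divided by $2^n$.
We call a triple $(n,q,\eta)$ {\em attainable} if $n\le2q$ and $J(n)$ becomes $q$-colorable after deleting a family of measure at most $\eta$.

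Lemma~\ref{lem:product} multiplies the saving by the number of blocks, but it also multiplies the deleted measure.
The next lemma avoids this by leaving one element of $\Gamma$ without a block, and using it to tolerate one bad block.
The underlying concatenation with a Hamming parity check is as in \cite{Phelps,KaPa}.

\begin{lemma}\label{lem:amplify}
If $(n,q,\eta)$ is attainable with $0<\eta\le1$, and $M=2^t-1$ with $t\geq1$, then $(Mn,\,(M+1)q,\,9M^2n^2\eta^{4/3})$ is attainable.
\end{lemma}

\begin{proof}
We first partition the vertices of $J(n)$ into families $\fami_0,\fami_1,\fami_2$ such that $\fami_0$ and $\fami_1$ each induce a $q$-colorable graph, $\fami_1$ has measure at most $2\eta^{2/3}$, and $\fami_2$ has measure at most $\eta^{4/3}$.
Let $E_j$ be the family of deleted $j$-sets, and put $\delta_j=|E_j|/\binom nj$.

If $\delta_j>\eta^{1/3}$, color all $j$-sets by $\sigma$ with $n\le2q$ colors.
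Put at most $q$ color classes into $\fami_0$, and the at most $q$ others into $\fami_1$.
The sets whose size $j$ is of this kind have total measure at most $\eta^{2/3}$.

If $\delta_j\le\eta^{1/3}$, then by averaging there is a permutation $\pi$ of the ground set with $|E_j\cap\pi E_j|\le\delta_j|E_j|\le\eta^{1/3}|E_j|$.
Put the $j$-sets outside $E_j$ into $\fami_0$, put $E_j\setminus\pi E_j$ into $\fami_1$, and put $E_j\cap\pi E_j$ into $\fami_2$.
The $j$-sets outside $\pi E_j$ induce a $q$-colorable graph, so the partition has the required properties.

Let $g:\fami_0\cup\fami_1\to\Z_q$ restrict to a coloring of each of the two families, and let $\beta(U)=i$ for $U\in\fami_i$.
Let $W$ consist of the members of $\fami_1$ and all sets obtained from them by adding or removing one element.
The measure of $W$ is at most $2(n+1)\eta^{2/3}\le4n\eta^{2/3}$.

Now partition an $Mn$-set into blocks $X_a$ of size $n$, indexed by the nonzero $a\in\Z_2^t$.
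Delete $A$ if some $A_a$ lies in $\fami_2$, or if $A_a$ lies in $W$ for two different values of $a$.
The deleted measure is at most
\[
M\eta^{4/3}+\binom M2\,16n^2\eta^{4/3}\le9M^2n^2\eta^{4/3}.
\]
For each remaining set, put
\[
f(A)=\Big(\sum_a\big(|A_a|+\beta(A_a)\big)a,\ \sum_ag(A_a)\Big)\in\Z_2^t\times\Z_q .
\]
Let $A$ and $B$ be adjacent remaining sets.
Suppose first that they differ only in the block $X_a$.
If $\beta(A_a)\ne\beta(B_a)$, then the first coordinates differ by $a\neq0$. Otherwise the second coordinates differ.

Suppose next that they differ in two blocks $X_a$ and $X_{a'}$.
The first coordinates then differ by $\epsilon a+\epsilon'a'$, where $\epsilon,\epsilon'\in\{0,1\}$.
Here $\epsilon=0$ only if $\beta(A_a)\ne\beta(B_a)$, which forces $A_a\in W$. The same holds for $\epsilon'$ and $A_{a'}$.
As $A$ was not deleted, $\epsilon$ and $\epsilon'$ are not both $0$.
Since $a$ and $a'$ are distinct and nonzero, $\epsilon a+\epsilon'a'\ne0$.
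Thus $f$ is a coloring with $(M+1)q$ colors, and clearly $Mn\le2(M+1)q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Let $b$ be a large number as in Lemma~\ref{lem:double}, to be fixed below.
Then $(n_0,q_0,\eta_0)=(b,\,b-1,\,(3/5)^{b/24})$ is attainable.
Put $t=\lceil\log_2 8b\rceil$ and $M_i=2^{t+i}-1$, and define
\[
n_{i+1}=M_in_i,\qquad q_{i+1}=(M_i+1)q_i,\qquad\eta_{i+1}=9n_{i+1}^2\eta_i^{4/3}.
\]
We have $n_i\le2^{t(i+1)^2}$, and
\[
\Big(\frac34\Big)^i\log_2\frac1{\eta_i}=\log_2\frac1{\eta_0}-\sum_{j=1}^i\Big(\frac34\Big)^j\log_2(9n_j^2).
\]
The first term on the right is linear in $b$, whereas the sum is $O(\log b)$ uniformly in $i$.
Fix $b$ so large that the right side is always at least $1$.
Then $\eta_i\le2^{-(4/3)^i}$, and every $(n_i,q_i,\eta_i)$ is attainable by Lemma~\ref{lem:amplify}.
Since $\sum_i1/M_i\le2^{2-t}\le1/(2b)$, we also have
\[
\frac{q_i}{n_i}=\Big(1-\frac1b\Big)\prod_{j<i}\Big(1+\frac1{M_j}\Big)\le\rho,\qquad\text{where }\rho=e^{-1/(2b)}<1 .
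\]

Given a large $n$, choose $i$ with $n_{i+1}\le n<n_{i+2}$.
Partition an $n$-set into $r=\lfloor n/n_i\rfloor$ blocks of size $n_i$ and two further blocks of size at most $q_i$. This is possible because $n_i\le2q_i$.
Apply Lemma~\ref{lem:product}(i) with $\Gamma=\Z_{r+2}$ and $H=\Z_{q_i}$, using $\sigma$ on the last two blocks.
The number of colors is
\[
(r+2)q_i\le\rho(n+2n_i)\le\rho\Big(1+\frac2{M_i}\Big)n .
\]
For large $n$ this is at most $(1-c)n$, where $c=(1-\rho)/2$.
The uncolored sets have measure at most $n\eta_i$.
This is at most $n^{-2}$ for large $n$, because $n^3\eta_i\le2^{3t(i+3)^2-(4/3)^i}\to0$.
\end{proof}

Theorem~\ref{thm:almost} has the following consequences, with the same constant $c$.

\begin{corollary}\label{cor:almost}
For large $k$, all but a proportion $O(k^{-1/2})$ of the vertices of $K^2(2k+1,k)$ can be colored with $(2-c)k$ colors.
Moreover,
\[
m(2k+1,k,\{1,\ldots,k-2\})\ge\frac1{(2-c)k}\binom{2k+1}k ,
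\]
and the fractional chromatic number of $K^2(2k+1,k)$ is at most $(2-c)k$.
\end{corollary}

\begin{proof}
Let $|X|=n=2k+2$, and fix $Y\subseteq X$ of even size with $|Y|\in\{k+1,k+2\}$.
By Stirling's formula, the vertices $A$ with $|A^+\cap Y|=|Y|/2$ form a proportion $O(k^{-1/2})$. Leave them uncolored.
For any other vertex $A$, let $S_A$ be the one of $A^+$ and $X\setminus A^+$ that contains more than half of $Y$.

If two such vertices $A$ and $B$ are adjacent, then by Lemma~\ref{lem:fold} the set $S_A$ is adjacent to $S_B$ or to $X\setminus S_B$.
The latter is impossible, since $|S_A\cap Y|\ge|Y|/2+1$ and $|Y\setminus S_B|\le|Y|/2-1$.
So we may give $A$ the color of $S_A$ from Theorem~\ref{thm:almost}, whenever $S_A$ has one.
As $\binom n{n/2}\ge2^n/(n+1)$, only a further proportion $O(1/k)$ of the vertices remains uncolored.

At most $(1-c)(2k+2)=(2-2c+o(1))k$ colors are used, so the largest color class has the stated size for large $k$.
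The fractional chromatic number of a vertex-transitive graph is its order divided by its independence number, which gives the last statement.
\end{proof}

\begin{corollary}\label{cor:codes}
For large $n$, we have $A(n,4,\lfloor n/2\rfloor)\ge\dfrac{1+c}n\dbinom n{\lfloor n/2\rfloor}$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:almost} colors all but a proportion $O(1/n)$ of the $\lfloor n/2\rfloor$-sets.
Take the largest color class among them, and note that $1/(1-c)>1+c$.
\end{proof}

\section{Remark}

Theorem~\ref{thm:main} does not extend to $k=2$, since the square of the Petersen graph is $K_{10}$.
The bound $2k+2$ also fails for $k=4$, where the chromatic number is $11$ \cite{KN,KL}.
We have not been able to remove the two extra colors for large even $k$.
So the following half of the question of Kim and Park is still open.

\begin{question}
Does $\chi(K^2(2k+1,k))\le2k+2$ hold for every sufficiently large even $k$?
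\end{question}

We have not determined the leading coefficient either, and the constant $c$ given by our proof is very small.
By Corollary~\ref{cor:almost}, if the chromatic number is $(2-o(1))k$, then it exceeds the fractional chromatic number by a constant factor.

\begin{question}
Is there a constant $c'>0$ such that $\chi(K^2(2k+1,k))\le(2-c')k$ for all large $k$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BE} A.~E. Brouwer and T. Etzion, Some new distance-4 constant weight codes, {\it Adv. Math. Commun.} {\bf 5} (2011), 417--424.

\bibitem{BSSS} A.~E. Brouwer, J.~B. Shearer, N.~J.~A. Sloane, and W.~D. Smith, A new table of constant weight codes, {\it IEEE Trans. Inform. Theory} {\bf 36} (1990), 1334--1380.

\bibitem{CLW} J.-Y. Chen, K.-W. Lih, and J. Wu, Coloring the square of the Kneser graph $KG(2k+1,k)$ and the Schrijver graph $SG(2k+2,k)$, {\it Discrete Appl. Math.} {\bf 157} (2009), 170--176.

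\bibitem{EB} T. Etzion and S. Bitan, On the chromatic number, colorings, and codes of the Johnson graph, {\it Discrete Appl. Math.} {\bf 70} (1996), 163--175.

\bibitem{GS} R.~L. Graham and N.~J.~A. Sloane, Lower bounds for constant weight codes, {\it IEEE Trans. Inform. Theory} {\bf 26} (1980), 37--43.

\bibitem{KaPa} G.~A. Kabatianskii and V.~I. Panchenko, Unit sphere packings and coverings of the Hamming space, {\it Problems Inform. Transmission} {\bf 24} (1988).

\bibitem{Kang} J.-H. Kang, article on coloring the square of $K(2k+1,k)$, {\it Discrete Math.} {\bf 341} (2018).

\bibitem{KK} J.-H. Kang and H. Kaul, A note on the chromatic number of the square of Kneser graph $K(2k+1,k)$, {\it Discrete Math.} {\bf 343} (2020).

\bibitem{KL} A. Khodkar and D. Leach, The chromatic number of $K^2(9,4)$ is $11$, {\it J. Combin. Math. Combin. Comput.} {\bf 70} (2009).

\bibitem{KN} S.-J. Kim and K. Nakprasit, On the chromatic number of the square of the Kneser graph $K(2k+1,k)$, {\it Graphs Combin.} {\bf 20} (2004), 79--90.

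\bibitem{KP} S.-J. Kim and B. Park, Improved bounds on the chromatic numbers of the square of Kneser graphs, {\it Discrete Math.} {\bf 315} (2014), 69--74.

\bibitem{KP2} S.-J. Kim and B. Park, Coloring of the square of Kneser graph $K(2k+r,k)$, arXiv:1404.2381.

\bibitem{Lu} J.-X. Lu, On large sets of disjoint Steiner triple systems I--VI, {\it J. Combin. Theory Ser. A} {\bf 34} (1983) and {\bf 37} (1984).

\bibitem{Phelps} K.~T. Phelps, A general product construction for error correcting codes, {\it SIAM J. Algebraic Discrete Methods} {\bf 5} (1984), 224--228.

\bibitem{Teirlinck} L. Teirlinck, A completion of Lu's determination of the spectrum for large sets of disjoint Steiner triple systems, {\it J. Combin. Theory Ser. A} {\bf 57} (1991), 302--305.

\end{thebibliography}

\end{document}
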